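\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,algorithm,enumerate}
\usepackage[noend]{algpseudocode}

\newcommand{\dev}{\operatorname{dev}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{open}{Open problem}

\begin{document}

\title{Graphs of Large Linear Size are Strongly Antimagic,\\ but Lobsters Need Not Be}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
An edge labeling of a graph by $1,2,\dots,m$ is \emph{antimagic} if no two vertices have the same sum of incident labels. It is \emph{strongly antimagic} if, in addition, a vertex of larger degree always has a larger sum. Chang, Chin, Li, and Pan asked whether every antimagic graph has a strongly antimagic labeling. We show that the answer is negative, even for trees of bounded degree, by giving infinitely many lobsters that are antimagic but not strongly antimagic. We also show that this can happen only in sparse graphs: every graph of average degree at least $2\cdot10^5$ with no isolated vertex or edge is strongly antimagic, and a suitable labeling can be found in polynomial time.
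\end{abstract}

\section{Introduction}\label{sec:int}

Graphs are finite and simple unless we call them multigraphs, and they need not be connected. We write $d(v)$ for the degree of a vertex $v$, and $[a,b]$ for the set of integers from $a$ to $b$. A \emph{caterpillar} is a tree that becomes a path when its leaves are deleted, and a \emph{lobster} is a tree that becomes a caterpillar when its leaves are deleted.

Let $G$ be a graph with $m$ edges. A \emph{labeling} of $G$ is a bijection $\phi:E(G)\to[1,m]$, and the \emph{vertex sum} $s(v)$ is the total of the labels on the edges at $v$. The labeling is \emph{antimagic} if the vertex sums are pairwise distinct, and $G$ is \emph{antimagic} if it has such a labeling. The central problem of the area is due to Hartsfield and Ringel.

\begin{conjecture}\cite{HR}\label{conj:HR}
All connected graphs with at least three vertices are antimagic.
\end{conjecture}

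The conjecture has been verified for graphs of order $n$ and minimum degree $\Omega(\log n)$~\cite{AKLRY}; graphs of average degree at least $4182$~\cite{E}; regular graphs~\cite{BBV,ChLPZ,C,CLZ}; and, very recently, graphs of minimum degree at least seven~\cite{DY}. Among trees, it is known for those with at most one vertex of degree two~\cite{KLR,LWZ}; those of odd order with two such vertices~\cite{M}; spiders~\cite{S}; and caterpillars~\cite{LMST}. The survey~\cite{G} lists many other classes.

An antimagic labeling is \emph{strongly antimagic} if $d(u)>d(v)$ implies $s(u)>s(v)$. Such a labeling remains antimagic when the same positive number is added to every label. This frees the smallest labels for new edges, so the strong property is well suited to induction. Spiders, double spiders, and some related graphs are known to be strongly antimagic~\cite{ChCLP,LL}. Chang, Chin, Li, and Pan raised the following question.

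\begin{question}\cite{ChCLP}\label{q:strong}
Is every antimagic graph strongly antimagic?
\end{question}

Our first result answers it in the negative. In particular, Conjecture~\ref{conj:HR} is false in its strong form, and an induction that maintains a strongly antimagic labeling cannot reach all trees, or even all lobsters.

\begin{theorem}\label{th:lobsters}
For every positive integer $t$ there is a lobster of order $890t$ and maximum degree $83$ that is antimagic but not strongly antimagic.
\end{theorem}

Our second result shows that every counterexample without isolated vertices has bounded average degree. Apart from the value of the constant, it strengthens the theorem of Eccles~\cite{E} from antimagic to strongly antimagic labelings. No condition is placed on individual degrees, so leaves and vertices of degree two are allowed.

\begin{theorem}\label{th:dense}
Let $G$ be a graph with $n$ vertices and $m\ge10^5n$ edges, in which every component has at least three vertices. Then $G$ is strongly antimagic. Furthermore, there is a polynomial-time algorithm that produces a strongly antimagic labeling of $G$ such that
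\[
\Big|\,s(v)-d(v)\,\frac{m+1}{2}\,\Big|<25000\,n\qquad\text{for every vertex }v.
\]
\end{theorem}

The last bound does not depend on $m$ or on the degrees. It is best possible up to the constant, since in a regular graph the $n$ sums must be distinct integers. We do not settle Conjecture~\ref{conj:HR} itself.

Theorem~\ref{th:lobsters} is proved in Section~\ref{sec:lobsters}. The algorithm of Theorem~\ref{th:dense} is described in Section~\ref{sec:algorithm} and analyzed in Section~\ref{sec:proof}. Several of its ingredients come from earlier work. Complementary labels are paired in~\cite{AKLRY,KLR}, and the sparse part of the graph is labeled greedily in~\cite{E}. Our last step adapts the scheme of terminal and control edges of Deng and Yu~\cite{DY}, including their use of a theorem of Hall; that scheme builds in turn on~\cite{C,Sh}. The new point is to run these arguments on paths of length two whose labels cancel at the middle vertex. This keeps the sums under control at vertices of arbitrarily large degree.

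\section{Construction of a Counterexample}\label{sec:lobsters}

Fix a positive integer $t$. Take a path on $7t$ vertices, called the \emph{spine}, and color its vertices by repeating $t$ times the pattern
\[
\text{white, black, white, black, white, black, white.}
\]
Attach $80$ paths of length two, called \emph{long legs}, to each of the $4t$ white vertices. Attach $81$ pendant edges, called \emph{short legs}, to each of the $3t$ black vertices. A long leg consists of an \emph{inner} edge, which meets the spine, and an \emph{outer} edge, which is pendant.

The resulting tree $T_t$ is a lobster with $k=320t$ long legs, $243t$ short legs, and $m=890t-1$ edges. White vertices have degree $81$ or $82$, black vertices have degree $83$, and no two black vertices are adjacent. Theorem~\ref{th:lobsters} follows from the next two lemmas.

\begin{lemma}\label{lemma:anti}
The lobster $T_t$ is antimagic.
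\end{lemma}

\begin{proof}
Label the spine arbitrarily with $[1,7t-1]$. Label the short legs with $[7t,250t-1]$ in $81$ rounds, each of which gives one of the next $3t$ labels to each black vertex. Label the inner edges with $[570t,890t-1]$ in $80$ rounds, each of which gives one of the next $4t$ labels to each white vertex. In the last round of each kind, sort the vertices by their partial sums and hand out the labels in that order. Then the black vertices have distinct sums, and so do the white ones. Finally, label the outer edges with $[250t,570t-1]$ in the same order as the corresponding inner edges, so that the vertices of degree two have distinct sums.

Leaves have distinct sums, all below $570t$. Vertices of degree two have sums in $[820t,1460t]$. A black vertex has sum at least $3t(0+1+\dots+80)=9720t$ and at most $83\cdot250t=20750t$. A white vertex has sum at least $80\cdot570t=45600t$. These four ranges are disjoint.
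\end{proof}

The obstruction to a strongly antimagic labeling is that the vertices of degree two must exceed all leaves. This forces so much weight onto the long legs that too little is left for the black vertices.

\begin{lemma}\label{lemma:notstrong}
The lobster $T_t$ is not strongly antimagic.
\end{lemma}

\begin{proof}
Suppose that $T_t$ has a strongly antimagic labeling. Let $A$ and $B$ be the totals of the labels on the inner and outer edges, respectively. Let $\theta$ be the largest label on a pendant edge, and let $b$ be the number of inner edges with label greater than $\theta$. Each of the $m-\theta$ labels greater than $\theta$ lies on one of these $b$ edges or on the spine. Hence
\begin{equation}\label{eq:theta}
\theta\ge m-(7t-1)-b=883t-b\ge\frac{11}{4}k-b.
\end{equation}

The $k$ vertices of degree two have distinct sums, all greater than $\theta$, and these sums add up to $A+B$. Therefore, by~\eqref{eq:theta},
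\begin{equation}\label{eq:AB}
A+B\ge k\theta+\frac{k^2}{2}\ge\frac{13}{4}k^2-kb.
\end{equation}

Now consider the $a=k-b$ long legs whose inner label is at most $\theta$. The sums at their middle vertices add up to at least $a\theta+a(a+1)/2$. Their outer labels are distinct and at most $\theta$, so they add up to at most $a\theta-a(a-1)/2$. Hence their inner labels add up to at least $a^2$. The other $b$ inner labels add up to at least $b\theta+b^2/2$. Using~\eqref{eq:theta} again,
\begin{equation}\label{eq:A}
A\ge(k-b)^2+b\Big(\frac{11}{4}k-b\Big)+\frac{b^2}{2}=k^2+\frac34kb+\frac{b^2}{2}.
\end{equation}

The average sum at a white vertex is at least $A/(4t)$, and every black sum exceeds every white sum. So the $3t$ black sums add up to more than $\frac34A$. On the other hand, no edge has two black ends and no edge of a long leg has a black end. So the black sums add up to at most $m(m+1)/2-(A+B)$. Combining this with~\eqref{eq:AB} and~\eqref{eq:A}, we get
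\begin{align*}
\frac{m(m+1)}{2}>(A+B)+\frac34A
&\ge4k^2-\frac{7}{16}kb+\frac38b^2\\
&=\frac{1487}{384}k^2+\frac38\Big(b-\frac{7}{12}k\Big)^2>396500\,t^2.
\end{align*}
But $m(m+1)/2<(890t)^2/2=396050\,t^2$, a contradiction.
\end{proof}

\section{Construction of a Strongly Antimagic Labeling}\label{sec:algorithm}

Let $G$ be as in Theorem~\ref{th:dense}. Since $G$ is simple, $n>2\cdot10^5$. It is convenient to subtract $(m+1)/2$ from every label, and we call the resulting numbers \emph{centered labels}. The sum of the centered labels at $v$ is its \emph{deviation}
\[
\dev(v)=s(v)-d(v)\frac{m+1}{2}.
\]
The positive centered labels are called \emph{magnitudes}. The $i$th smallest magnitude is $i$ if $m$ is odd, and $i-\frac12$ if $m$ is even. Thus the centered labels are the numbers $\pm z$, where $z$ is a magnitude, together with $0$ when $m$ is odd. Our aim is to make all deviations distinct and small.

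A \emph{cherry} is a path $uvu'$ of length two, with \emph{center} $v$ and \emph{ends} $u,u'$. We regard a family of edge-disjoint cherries as a loopless multigraph on the set of their ends, with one edge $uu'$ for each cherry. To give magnitude $z$ to a cherry directed from $u$ to $u'$ means to give the centered labels $-z$ to $uv$ and $z$ to $vu'$. This contributes $-z$ to $\dev(u)$, $z$ to $\dev(u')$, and nothing to $\dev(v)$. A \emph{frame} is a family of edge-disjoint cherries whose multigraph is bipartite and has all its degrees between $4$ and $14$.

The construction has four steps, summarized in Algorithm~\ref{algo}. The lemmas showing that they can be carried out are proved in Section~\ref{section:lemmas}.

\paragraph{Step 1: Partitioning the edges.}
Let $F$ consist of a spanning tree of each component of $G$, rooted at one of its leaves. If $m$ is odd, give the centered label $0$ to an edge outside $F$. Choose a matching $K$ of $200$ further edges. This is possible because a graph without such a matching has fewer than $400n$ edges. Let $G'$ be the spanning subgraph formed by all the edges not yet mentioned.

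Start with an empty frame $J$, and always let $S$ denote its set of ends. While $G'-S$ has a subgraph of minimum degree at least $27$, find a nonempty frame in that subgraph (Lemma~\ref{lemma:frame}) and add it to $J$. The new cherries avoid $S$, whereas every edge of an old cherry meets $S$, so $J$ remains a frame. At the end, $G'-S$ is $26$-degenerate. Since $G'$ has more than $26n$ edges, $S$ is not empty.

Let $X$ be a minimum vertex cover of the multigraph $J$, and let $Y=S\setminus X=\{y_1,\dots,y_q\}$. By K\"onig's theorem, $J$ has a matching $M$ that matches all of $X$ into $Y$. Every $y_i$ is an end of at least four cherries of $J$, and their other ends are in $X$. Select three of them: a \emph{terminal}, which is the cherry of $M$ at $y_i$ if there is one, a \emph{first control}, and a \emph{second control}. At $y_q$ select also a fourth cherry. These $3q+1\le3n$ cherries are the \emph{selected} ones. The rest of $J$ plays no further role.

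Next consider the edges of $G'$ that meet $S$ and are not in selected cherries. Assign each of them to one of its ends, in such a way that the other end is in $S$. At each vertex $v$, pair the edges assigned to $v$ into cherries with center $v$, leaving at most one \emph{odd edge}. We call these cherries the \emph{bulk}. Both ends of a bulk cherry lie in $S$.

The edges that remain are called \emph{residual}. They are the edges of $F$, $K$, and $G'-S$, and the odd edges. Their number is even.

\paragraph{Step 2: Labeling the residual edges.}
Orient $F$ towards the roots, orient $G'-S$ with all outdegrees at most $26$, and orient each odd edge away from the vertex to which it was assigned. Every vertex now has outdegree at most $28$. The edges of $K$ are left unoriented.

At each vertex, set aside one incoming edge of $F$, if there is any. Group the other incoming edges into \emph{couples}, leaving at most one. Let $U$ be the set of residual edges not yet in a couple. Split $U$ into couples, each consisting of two disjoint edges (Lemma~\ref{lemma:couples}).

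Each couple now receives centered labels $z$ and $-z$, where $z$ is among the $20n$ smallest magnitudes. The magnitudes are chosen greedily, so that the contributions of the residual edges to the $n$ deviations are pairwise distinct (Lemma~\ref{lemma:greedy}).

\paragraph{Step 3: Labeling the bulk.}
Let $\mu$ be the $(1400n)$th smallest magnitude. Reserve $\mu+1,\dots,\mu+3q+1$ for the selected cherries. There remain exactly as many magnitudes as there are bulk cherries.

Remove cycles from the bulk multigraph until a forest is left, and then remove maximal paths from the forest until it has no edges. No vertex is an end of two of these paths, and together they have fewer than $n$ edges. Direct each path and each cycle consistently. List the remaining magnitudes in increasing order and distribute them in consecutive blocks, first to the paths and then to the cycles. A block $b_1<b_2<\dots<b_\ell$ is placed along its path or cycle in the order
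\[
b_1,\ b_3,\ b_5,\ \dots,\ b_6,\ b_4,\ b_2.
\]
Let $w(v)$ be the sum of the centered labels assigned so far to the edges at $v$.

\paragraph{Step 4: Labeling the selected cherries.}
Direct all selected cherries from $X$ to $Y$. Choose permutations $\alpha$ and $\beta$ of $[1,q]$ such that
\begin{equation}\label{eq:hall}
\alpha(i)+\beta(i)\equiv-\lfloor w(y_i)\rfloor\pmod q\qquad(1\le i<q);
\end{equation}
see Lemma~\ref{lemma:hall}. Give the controls at $y_i$ the magnitudes $\mu+q+\alpha(i)$ and $\mu+2q+\beta(i)$, and give the fourth cherry at $y_q$ the magnitude $\mu+3q+1$.

The terminals receive $\mu+1,\dots,\mu+q$. First label the terminals outside $M$ arbitrarily. Then list the vertices of $X$ in nonincreasing order of their partial deviations, and give the remaining magnitudes, in increasing order, to their cherries in $M$.

\begin{algorithm}[ht!]
\caption{Strongly Antimagic Labeling of a Graph of Large Linear Size.}\label{algo}
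\textbf{Input:} A graph $G$ as in Theorem~\ref{th:dense}\\
\textbf{Output:} A strongly antimagic labeling of $G$
\begin{algorithmic}[1]
\Statex \textbf{STEP 1:} Partitioning the edges
\State Set aside $F$, $K$ and, if $m$ is odd, an edge with centered label $0$
\State Grow the frame $J$ until $G'-S$ is $26$-degenerate
\State Form the selected cherries and the bulk cherries
\Statex \textbf{STEP 2:} Labeling the residual edges
\State Group the residual edges into couples and label the couples greedily
\Statex \textbf{STEP 3:} Labeling the bulk
\State Reserve $\mu+1,\dots,\mu+3q+1$
\State Split the bulk into paths and cycles and label them with consecutive blocks
\Statex \textbf{STEP 4:} Labeling the selected cherries
\State Label the controls according to~\eqref{eq:hall}, and the fourth cherry at $y_q$
\State Label the terminals, ending with $M$ in sorted order
\State Add $(m+1)/2$ to every centered label
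\end{algorithmic}
\end{algorithm}

\section{Proof of Theorem~\ref{th:dense}}\label{sec:proof}\label{section:lemmas}

We first justify the choices made by the algorithm and bound the contribution of each step.

\begin{lemma}\label{lemma:frame}
Every graph of minimum degree at least $27$ contains a nonempty frame.
\end{lemma}

\begin{proof}
Take a cut $(P,Q)$ that cannot be enlarged by moving one vertex, with $|P|\ge|Q|$. Every vertex has at least $14$ edges across the cut. Keep exactly $14$ such edges at each vertex of $P$. At each vertex of $Q$, pair the kept edges into cherries, leaving at most one. This gives a loopless multigraph on $P$ with maximum degree at most $14$ and at least $(14|P|-|Q|)/2\ge13|P|/2$ edges.

This multigraph has a bipartite subgraph with at least $13|P|/4>3|P|$ edges. Repeatedly deleting vertices of degree at most $3$ from that subgraph cannot remove all of its edges. What is left is a frame.
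\end{proof}

Call a residual edge \emph{free at $v$} if it is incident with $v$ and the other edge of its couple is not. Only the edges that are free at $v$ contribute to $\dev(v)$ in Step~2.

\begin{lemma}\label{lemma:couples}
The set $U$ can be split into couples of disjoint edges. For any such splitting:
\begin{enumerate}[(1)]
\item there are at most $15n$ couples in all;
\item at most $31$ edges are free at any vertex;
\item for any two vertices $u\ne v$, some edge other than $uv$ is free at $u$ or at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
At any vertex, $U$ contains at most $28$ outgoing edges, two incoming edges, and one edge of $K$. So an edge of $U$ meets at most $60$ others. The number $|U|$ is even, and it is at least $200$ because $K\subseteq U$. Hence the graph on $U$ in which disjoint edges are adjacent has minimum degree at least $|U|-61\ge|U|/2$. By Dirac's theorem it is Hamiltonian, and so it has a perfect matching. This is the required splitting.

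There are at most $28n+200\le30n$ residual edges, which gives~(1). An incoming edge at $v$ that is not in $U$ is coupled with another edge at $v$. So every edge that is free at $v$ is outgoing, or is one of at most two incoming edges in $U$, or is in $K$. This gives~(2).

For~(3), observe that an edge of $U$ is free at both of its ends. An oriented edge outside $U$ is coupled with another edge having the same head, so it is free at its tail, because $G$ is simple. It follows that, at each vertex, the outgoing edge of $F$ and the incoming edge of $F$ that was set aside are free, whenever they exist.

Suppose that $u$ or $v$ has degree at least two in $F$. That vertex is not a root, so it has both of these edges, and one of them is not $uv$. Otherwise $u$ and $v$ are both leaves of $F$. The only edge of $F$ at $u$ is then free at $u$. It is not $uv$, since every component of $F$ has at least three vertices.
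\end{proof}

\begin{lemma}\label{lemma:greedy}
The couples can be given distinct magnitudes, among the $20n$ smallest, so that the contributions of the residual edges to the deviations are pairwise distinct. These contributions have absolute value at most $620n$.
\end{lemma}

\begin{proof}
Number the couples, and let the two edges of the $j$th couple receive $z_j$ and $-z_j$ in some fixed order. The contribution at $v$ is a linear form in the variables $z_j$.

Two vertices $u\neq v$ have different forms. Indeed, by Lemma~\ref{lemma:couples}(3) we may assume that some edge $e\ne uv$ is free at $u$. If $e$ receives $z$, then its couple contributes $z$ at $u$, and either $0$ or $-z$ at $v$. Let $j(u,v)$ be the last index at which the two forms have different coefficients.

Choose $z_1,z_2,\dots$ in order. If $j(u,v)=j$, then $u$ or $v$ is one of the at most four vertices of the $j$th couple, so there are at most $4n$ such pairs $\{u,v\}$. For each of them, exactly one real value of $z_j$ makes the two contributions equal. Fewer than $15n$ magnitudes have already been used, so one of the $20n$ smallest is available and avoids all these values. The final bound is $31\cdot20n$, by Lemma~\ref{lemma:couples}(2).
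\end{proof}

\begin{lemma}\label{lemma:bulk}
The bulk contributes nothing to the deviation of a vertex outside $S$, and at most $38n$ in absolute value to the deviation of a vertex in $S$.
\end{lemma}

\begin{proof}
A cherry contributes only at its ends, which proves the first assertion.

Call a magnitude \emph{missing} if it is used in Step~2 or reserved in Step~3. At most $15n+3n=18n$ magnitudes are missing. Fix $v\in S$, and consider a path or cycle of the bulk multigraph that passes through $v$. It contributes the difference of two magnitudes whose positions in its block differ by at most two. This difference has absolute value at most $2+g$, where $g$ is the number of missing magnitudes between the smallest and the largest member of the block.

The numbers $g$ of the different blocks add up to at most $18n$. At most $d(v)/2<n/2$ paths and cycles pass through $v$. Together they therefore contribute at most $19n$ in absolute value.

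Finally, $v$ is an end of at most one path. The paths use fewer than $n$ magnitudes, and these are the smallest ones not missing. So such a path contributes at most $19n$ in absolute value.
\end{proof}

For Step~4 we need the following theorem of M.~Hall~\cite{H}: if $c_1,\dots,c_q$ are elements of $\mathbb Z_q$ with sum zero, then there are two orderings $a_1,\dots,a_q$ and $a'_1,\dots,a'_q$ of $\mathbb Z_q$ such that $a_i-a'_i=c_i$ for every $i$.

\begin{lemma}\label{lemma:hall}
There are permutations $\alpha$ and $\beta$ of $[1,q]$ that satisfy~\eqref{eq:hall}.
\end{lemma}

\begin{proof}
Put $c_i=-\lfloor w(y_i)\rfloor$ for $i<q$, and choose $c_q$ so that the sum is zero in $\mathbb Z_q$. Apply Hall's theorem, and let $\alpha(i)$ and $\beta(i)$ be the representatives of $a_i$ and $-a'_i$ in $[1,q]$.
\end{proof}

\subsection{Proof of Correctness}

Apart from the possible edge with centered label $0$, every edge belongs to exactly one couple, bulk cherry, or selected cherry. These receive distinct magnitudes, each used once with each sign. So the algorithm produces a labeling.

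By Lemmas~\ref{lemma:greedy} and~\ref{lemma:bulk}, $|w(v)|\le660n$ for every vertex $v$. The magnitudes of the selected cherries lie between $1400n$ and $1403n$. Consider the partition of $V(G)$ into
\[
V_1=X,\qquad V_2=V(G)\setminus S,\qquad V_3=Y\setminus\{y_q\},\qquad V_4=\{y_q\}.
\]
We show that the deviations are distinct within each class, and that the four classes occupy disjoint ranges.

\medskip
Let $x\in V_1$. Just before the cherries of $M$ are labeled, each vertex of $X$ is an end of exactly one unlabeled cherry. The algorithm then subtracts a strictly increasing sequence of magnitudes from a nonincreasing sequence of partial deviations. Hence the deviations in $V_1$ are distinct. Since $x$ is an end of at least one and at most $14$ selected cherries, each with a negative contribution,
\[
-20302\,n\le\dev(x)\le-740\,n.
\]

Let $v\in V_2$. No bulk or selected cherry has an end at $v$, so only the residual edges contribute to $\dev(v)$. By Lemma~\ref{lemma:greedy}, the deviations in $V_2$ are distinct and
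\[
-620\,n\le\dev(v)\le620\,n.
\]

Let $y_i\in V_3$, and let $\mu+\tau(i)$ be the magnitude of its terminal. Here $\tau$ is a permutation of $[1,q]$, and
\[
\dev(y_i)=w(y_i)+3\mu+3q+\alpha(i)+\beta(i)+\tau(i).
\]
By~\eqref{eq:hall}, $\lfloor\dev(y_i)-3\mu\rfloor\equiv\tau(i)\pmod q$. So the deviations in $V_3$ are distinct, whichever permutation $\tau$ the algorithm has used. Since $y_i$ is an end of three selected cherries,
\[
3540\,n\le\dev(y_i)\le4869\,n.
\]

The vertex $y_q$ is an end of four selected cherries, so
\[
4940\,n\le\dev(y_q)\le6272\,n.
\]

\medskip
Thus all deviations are distinct, and all have absolute value less than $25000n$. If $u\neq v$ and $d(u)=d(v)$, then $s(u)-s(v)=\dev(u)-\dev(v)\ne0$. If $d(u)>d(v)$, then
\[
s(u)-s(v)\ge\frac{m+1}{2}+\dev(u)-\dev(v)>\frac{m+1}{2}-50000\,n>0.
\]
Hence the labeling is strongly antimagic.

\subsection{Proof of Efficiency}

In Step~1 the frame is enlarged at most $n$ times. Each enlargement needs only the repeated deletion of vertices of small degree and two cuts that cannot be improved by moving one vertex. The sets $X$ and $M$ come from a maximum bipartite matching. In Step~2, the set $U$ is split by a maximum matching algorithm, and each greedy choice checks $O(n)$ linear equations. Step~3 decomposes a multigraph into cycles and paths. In Step~4, Hall's proof in~\cite{H} is an exchange procedure that finds the two permutations in time polynomial in $q$, and the rest is sorting. So the whole algorithm runs in polynomial time, which completes the proof of Theorem~\ref{th:dense}.

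\section{Conclusions and Open Problems}

A graph is \emph{$k$-shifted antimagic} if its edges can be labeled bijectively with $[k+1,k+m]$ so that the vertex sums are distinct. Adding $k$ to every label adds $k\,d(v)$ to $s(v)$. For $k\ge0$ this preserves the order of the sums in a strongly antimagic labeling, so Theorem~\ref{th:dense} has the following consequence.

\begin{corollary}
Every graph as in Theorem~\ref{th:dense} has a single labeling whose shift by $k$ is $k$-shifted antimagic for every $k\ge0$.
\end{corollary}

We have not tried to optimize the constants. Theorems~\ref{th:lobsters} and~\ref{th:dense} leave the following threshold between $2$ and $2\cdot10^5$.

\begin{open}
What is the infimum of the numbers $d$ such that every connected graph of order at least three and average degree at least $d$ is strongly antimagic?
\end{open}

For ordinary antimagic labelings of graphs with no isolated vertex or edge, Eccles~\cite{E} conjectured that average degree $\sqrt2$ suffices. We remark that a count known from the study of star forests~\cite{SLL} already rules this out. Take $p=2r+2$ disjoint paths of length two together with a star with $r\geq2$ edges, so that $m=5r+4$ and $n=7r+7$. Every label is the sum at a leaf, so in an antimagic labeling the middle vertices of the $p$ paths have distinct sums greater than $m$. This requires
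\[
pm+\frac{p(p+1)}2\le2pm-p(2p-1),
\]
that is, $2m\ge5p-1$, which is false. The average degree of these forests tends to $10/7>\sqrt2$.

The proof of Lemma~\ref{lemma:notstrong} depends on both the leaves and the vertices of degree two. This suggests two more questions.

\begin{open}
Is every connected graph of minimum degree at least two strongly antimagic?
\end{open}

\begin{open}
Are caterpillars strongly antimagic?
\end{open}

\end{document}
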